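\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\co}{\mathcal{O}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\bfq}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Counting stable limits]{Counting stable limits and boundedness of stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Matsusaka's theorem \cite{mat} places all $n$-folds with rational Gorenstein
singularities, ample canonical divisor and Hilbert function $H$ in a single
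Hilbert scheme. A compact moduli space has to contain their stable limits as
well. The minimal model program in dimension $n+1$, written MMP$(n+1)$,
produces these limits one at a time, but it gives no evident bound on their
number of components or on their Cartier index.

Let $\cm_H^{sm}$ be the moduli functor of such limits, the stable smoothable
$n$-folds with Hilbert function $H$. We give a simpler proof of the following
theorem of Karu \cite{karu}.

\begin{thm}\label{thm-main}
Assume MMP$(n+1)$. Then there are a projective scheme $B$ and a family
$\tilde X\to B$ in $\cm_H^{sm}(B)$ such that every stable smoothable $n$-fold
with Hilbert function $H$ is one of its geometric fibers.
\end{thm}

The hypothesis is now known in every dimension \cite{bchm}, so the theorem has
the following unconditional consequence.

\begin{cor}
There is an integer $\nu>0$ such that $\nu K_Y$ is a very ample Cartier divisor
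for every stable smoothable $n$-fold $Y$ with Hilbert function $H$.
\end{cor}

Karu's proof has two hard steps. The first is weak semistable reduction
\cite{ak} of the universal family over the Hilbert scheme. The second is finite
generation of the canonical ring of the resulting family, whose total space has
dimension $n+\dim B$. He deduces it from the theorems of Siu and Kawamata on
plurigenera and on deformations of canonical singularities, together with
semipositivity and subadditivity of Kodaira dimension. The shortest later proof
that we know keeps both steps and quotes the second from \cite{bchm}; see
\cite[Proposition 6.1.2]{ah}, and \cite{kx} for the same method applied to pairs.
Alexeev \cite{ale} for surfaces, and Hacon, McKernan and Xu \cite{hmx} in
general, proved boundedness without smoothability, by much longer arguments.

Our proof omits both steps. We construct no canonical model over a base of
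dimension greater than one, extend no pluricanonical form from a fiber, and use
no positivity of direct images. Instead we prove that a certain set is countable
and apply Zariski's main theorem.

Apart from Matsusaka's theorem and standard facts about single stable varieties
and their one-parameter families, we quote two results. One is de Jong's
construction of towers of nodal curves, a short induction on stable reduction
for curves. The other is the existence of algebraic versal deformations of a
stable variety, a local fact which the construction of the moduli space needs in
any case. With \cite{ak} and \cite{bchm} granted, the deduction in \cite{ah}
takes fewer lines than ours. The simplification is that those two steps are
replaced by the elementary Lemmas \ref{lem-pairs} and \ref{lem-count}.

\subsection{Sketch of the proof}
Start with a family $X\to U$ of the varieties in Matsusaka's theorem. After a
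generically finite base change, $U$ is open in a normal projective variety $B$,
and $X$ is birational to a finite quotient $Z/G$ of a tower of nodal curves
$Z\to B$. Fix $b\in B$. A priori the stable limit of $X$ along a curve through
$b$ depends on the curve. However, each component of the limit is birational to
a component of $Z_b/G$, and its log canonical ring is cut out of a fixed ring by
finitely many valuations taken from a fixed countable set. So there are only
countably many limits at $b$.

It follows that the closure of the graph of the moduli map has countable fibers
over $B$. Over an uncountable field, a variety with countably many points is
finite. Zariski's main theorem then shows that the moduli map has no
indeterminacy, and the family extends over a finite cover of $B$.

\subsection{Acknowledgement}
The plan of extending the universal family, and then recognizing all limits by
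separatedness, is Karu's. Abramovich \cite{abr} already used de Jong's towers in
place of semistable reduction to control pluricanonical forms. The principle
behind Lemma \ref{lem-pairs}, that only toroidal divisors over a fixed normal
crossing pair matter, appears in \cite{ale,hmx}, where the volume is used to
obtain finiteness. Lemma \ref{lem-glue} rests on Koll\'ar's description of
non-normal varieties, and Lemma \ref{lem-curve} goes back to \cite{ksb}. The
function $a_E(\sigma)$ is a version of the weight function of \cite{mn}.
Patching local families over a Galois cover is a classical device; cf.\
\cite[\S 2]{kol90}. We have not seen countability and Zariski's main theorem
used to prove boundedness of stable varieties.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero, and $L$
denotes an algebraically closed extension of $k$. Everything proved without
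MMP$(n+1)$ applies over $L$ as well. By $(C,0)$ we mean a nonsingular affine
pointed curve, which we shrink around $0$ whenever convenient. We put
$C^*=C\setminus\{0\}$ and let $t$ be a function on $C$ whose divisor is the
point $0$.

Let $F$ be a function field of transcendence degree $d$. A \emph{divisor of $F$}
is a prime divisor on a normal model of $F$, identified with its valuation. An
\emph{$l$-form} is an element $\sigma$ of $(\Omega^d_{F/k})^{\otimes l}$. For a
divisor $E$ of $F$, put
\[ a_E(\sigma)=1+\tfrac1l\ord_E\sigma . \]
So $a_E(\sigma)\ge1$ means that $\sigma$ is regular along $E$, and
$a_E(\sigma)\ge0$ means that it has at most a logarithmic pole. For $Y$ normal
and $K_Y+D$ a $\bfq$-Cartier divisor, $a_E(Y,D)$ denotes the log discrepancy of
a divisor $E$ with a center on $Y$. The pair is \emph{log canonical} if all
$a_E(Y,D)\ge0$, and $Y$ is \emph{canonical} if all $a_E(Y,0)\ge1$. We use three
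elementary facts.
\begin{itemize}
\item[(F1)] If $\sigma$ is a section of $\co_Y(l(K_Y+D))$ near the center of
$E$, then $a_E(\sigma)\ge a_E(Y,D)$, with equality if $\sigma$ is a local
generator.
\item[(F2)] If $E'$ is a divisor of a finite extension of $F$, lying over $E$
with ramification index $e$, then $a_{E'}(\sigma)=e\,a_E(\sigma)$. This is the
Hurwitz formula.
\item[(F3)] For $x_1,\dots,x_d\in F^*$ we have
$a_E(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d})\ge0$. To see this, write
each $x_i$ as a unit times a power of a uniformizer.
\end{itemize}

A flat projective morphism $V\to C$ is \emph{semistable} if $V$ is nonsingular
and the fibers are reduced simple normal crossing divisors. We need only the
following special case of Karu's hypothesis, and only over $k$.

\begin{ass}[MMP$(n+1)$]
If $V\to C$ is semistable, $\dim V=n+1$, and the general fiber is of general
type, then $\bigoplus_{l\ge0}H^0(V,lK_V)$ is a finitely generated
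$\co(C)$-algebra.
\end{ass}

The $\Proj$ of this ring is the relative canonical model $Y\to C$. It is normal
and birational to $V$, it has the same pluricanonical forms, and $K_Y$ is
$\bfq$-Cartier and relatively ample.

\subsection{Semi-log-canonical singularities}

\begin{dfn}
Let $Y_0$ be reduced, equidimensional, $S_2$, and at most nodal in codimension
one. Let $Y^\nu$ be its normalization and $D\subset Y^\nu$ the conductor, a
reduced divisor. Then $Y_0$ is \emph{semi-log-canonical} if $K_{Y_0}$ is
$\bfq$-Cartier and $(Y^\nu,D)$ is log canonical. It is a \emph{stable $n$-fold}
if it is also connected, projective of dimension $n$, and $K_{Y_0}$ is ample.
\end{dfn}

\begin{lem}\label{lem-glue}
Only finitely many stable $n$-folds have a given normalization $(Y^\nu,D)$.
\end{lem}

\begin{proof}
Such an $n$-fold is determined by $(Y^\nu,D)$ and an involution of the
normalization $D^\nu$ of $D$, and this involution preserves the different
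$\Theta$ \cite[5.3, 5.12]{kol13}. By adjunction, $(D^\nu,\Theta)$ is log
canonical and $K_{D^\nu}+\Theta$ is ample. Hence each component of the smooth
locus of $D^\nu\setminus\operatorname{Supp}\Theta$ is of log general type. By
Iitaka's theorem \cite[\S 11.7]{iit}, this locus has a finite automorphism group.
\end{proof}

\begin{lem}\label{lem-pairs}
Let $S$ be a nonsingular irreducible quasi-projective variety. Consider
projective log canonical pairs $(T,D)$ with $k(T)=k(S)$, $D$ reduced and $K_T+D$
ample. Only countably many of them have the following property: for some $l>0$,
the sheaf $\co_T(l(K_T+D))$ is invertible and is generated by global sections
that are regular $l$-forms on $S$.
\end{lem}

\begin{proof}
Fix a nonsingular projective compactification $\bar S$ of $S$ with simple normal
crossing boundary $\Delta$. The numbers $a_E(\bar S,\Delta)$ are nonnegative
integers. The set $\ce$ of divisors with $a_E(\bar S,\Delta)=0$ is countable,
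since each of them is obtained by repeatedly blowing up strata of the boundary.

Let $(T,D)$ have the stated property, with generators $\sigma_i$. By (F1) they
have at most logarithmic poles along every divisor. Being regular on $S$, they
are therefore sections of $l(K_{\bar S}+\Delta)$. Using (F1) again, we get
\begin{equation}\label{eq-discr}
a_E(T,D)=\min_i a_E(\sigma_i)\ge a_E(\bar S,\Delta)\quad\text{for all }E.
\end{equation}
Let $\Sigma\subset\ce$ consist of those prime divisors of $T$ that belong to
$\ce$ and are not components of $D$. This set is finite, because its members miss
any open set common to $T$ and $S$. We claim that for all $m>0$
\begin{multline*}
H^0(T,m(K_T+D))\\
=\{\sigma\in H^0(\bar S,m(K_{\bar S}+\Delta)) :
\ord_E\sigma\ge0\text{ for all }E\in\Sigma\}.
\end{multline*}
The inclusion $\subset$ follows from (F1) and \eqref{eq-discr}. Conversely, a
form on the right satisfies $a_E(\sigma)\ge0$ for all $E$, and $a_E(\sigma)\ge1$
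if $E\notin\ce$ or $E\in\Sigma$. These two cases cover all prime divisors of $T$
outside $D$, which proves the claim.

Thus the finite subset $\Sigma$ of $\ce$ determines the log canonical ring of
$(T,D)$ as a ring of forms. We recover $T$ as its $\Proj$, and $D$ as the union
of the polar divisors on $T$ of its elements.
\end{proof}

\subsection{The moduli functor $\cm_H^{sm}$}

For brevity, a \emph{Gorenstein model} is an irreducible normal projective
$n$-fold with rational Gorenstein singularities and ample canonical divisor. Its
singularities are canonical.

\begin{dfn}
A \emph{stable family} is a flat projective morphism $X\to S$ whose geometric
fibers are stable $n$-folds, such that all reflexive powers $\omega_{X/S}^{[l]}$
are flat over $S$ and commute with base change.

A stable $n$-fold $Y_0$ is \emph{smoothable} if it is the special fiber of a flat
projective family $Y\to C$ of stable $n$-folds, with $K_Y$ $\bfq$-Cartier, whose
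general fiber is a Gorenstein model.

The set $\cm_H^{sm}(S)$ consists of the isomorphism classes of stable families
over $S$ whose geometric fibers $Y_0$ are smoothable and satisfy
$\chi(Y_0,\omega_{Y_0}^{[l]})=H(l)$ for all $l\ge0$.
\end{dfn}

A flat projective family of Gorenstein models is a stable family. The Hilbert
function is locally constant in any stable family.

Stable families form a Deligne--Mumford stack that is \emph{locally} of finite
type. See \cite[\S\S 5--6]{ah} for its construction from Hilbert schemes, and
\cite[Lemma 2.5]{bhps} for the absence of infinitesimal automorphisms. We use
this in the following form, which involves no boundedness.

\begin{thm}\label{thm-local}
\begin{enumerate}
\item[(i)] For two stable families over a scheme $S$ of finite type, the scheme
$\Isom_S(X_1,X_2)$ is separated and quasi-finite over $S$.
\item[(ii)] Each stable $n$-fold over $k$ is a fiber of a stable family
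$\cy\to W$, with $W$ affine of finite type, that has the following property. For
every stable family $X\to S$ over a scheme of finite type, the projection
$\Isom_{S\times W}(X,\cy)\to S$ is \'etale and of finite type. \qed
\end{enumerate}
\end{thm}

Taking $X=\cy$ in (ii), we see that an isomorphism class occurs only finitely
often among the fibers $\cy_w$, $w\in W(L)$.

\begin{lem}\label{lem-curve}
Let $X\to C^*$ be a flat projective family of Gorenstein models.
\begin{enumerate}
\item[(i)] Let $Y\to C$ be a flat projective extension of $X$, with $Y$ normal
and $K_Y$ $\bfq$-Cartier and relatively ample. The following are equivalent:
$Y\to C$ is a stable family; $Y_0$ is semi-log-canonical; $(Y,Y_0)$ is log
canonical.
\item[(ii)] The identity of $X$ extends to an isomorphism between any two stable
families over $C$ that extend $X$.
\item[(iii)] Assume MMP$(n+1)$. After a finite base change, $X$ extends to a
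stable family over $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The generic fiber of $X$ is canonical, so after shrinking $C$ we may assume that
$X$ is canonical. An extension with semi-log-canonical special fiber is normal by
Serre's criterion. Hence (i) applies to all stable extensions and to all
smoothings.

(i) The first condition contains the second, and the second implies the third by
inversion of adjunction \cite{kaw}. Suppose that $(Y,Y_0)$ is log canonical. For
$E$ centered in $Y_0$ we have $a_E(Y,0)=a_E(Y,Y_0)+\ord_Et\ge1$, so $Y$ is
canonical. Therefore all the sheaves $\co_Y(lK_Y)$ are Cohen--Macaulay
\cite[5.25]{km}. In particular $Y_0$ is $S_2$, and it is semi-log-canonical by
adjunction. The restriction of $\omega_{Y/C}^{[l]}$ to $Y_0$ is $S_2$ and agrees
with $\omega_{Y_0}^{[l]}$ in codimension one, hence everywhere.

(ii) Let $Y$ be a stable extension. By (i) and (F1), an $l$-form $\sigma$ is a
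section of $l(K_Y+Y_0)$ if and only if it is a section of $lK_X$ and
$a_E(\sigma)\ge0$ for all $E$ with $\ord_Et>0$. These conditions depend only on
$X$, and $Y$ is the $\Proj$ of the ring that they define.

(iii) After a finite base change, $X$ is birational to a semistable $V\to C$
\cite{kkms}. Its relative canonical model $Y$ extends $X$, because $X$ is
canonical and $K_X$ is relatively ample. The sections of $l(K_Y+Y_0)$ are the
sections of $l(K_V+V_0)$, so they satisfy $a_E(\sigma)\ge0$ for all $E$ centered
on $Y$. For suitable $l$ they generate an invertible sheaf. By (F1) the pair
$(Y,Y_0)$ is log canonical, and (i) applies.
\end{proof}

\subsection{Towers of nodal curves}

\begin{dfn}
A \emph{nodal tower} over a normal irreducible variety $B$ is a sequence of flat
projective morphisms
\[ Z=Z^n\to Z^{n-1}\to\dots\to Z^0=B, \]
each having connected, at most nodal curves as geometric fibers and a smooth
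generic fiber.
\end{dfn}

By induction and Serre's criterion, each $Z^i$ is irreducible and normal. The
fibers of $Z\to B$ are reduced.

The next theorem is due to de Jong \cite[\S 5]{dj}. In this form it is the Galois
pluri-nodal reduction lemma of \cite[\S 4]{abr}. It is proved there in about two
pages, by fibering in curves and using the properness of the space of stable maps.

\begin{thm}\label{thm-tower}
Let $X\to B_0$ be a surjective morphism of normal irreducible projective
varieties with geometrically integral generic fiber. There are a generically
finite surjective morphism $B\to B_0$ from a normal irreducible projective
variety, a nodal tower $Z\to B$, and a finite group $G\subset\Aut_B(Z)$, such
that $Z/G$ is birational over $B$ to the main component of $X\times_{B_0}B$. \qed
\end{thm}

\begin{lem}\label{lem-tower}
If $Z\to C$ is a nodal tower with special fiber $Z_0$, then $K_Z$ is Cartier and
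$(Z,Z_0)$ is log canonical near $Z_0$.
\end{lem}

\begin{proof}
Both statements are \'etale local. In suitable \'etale neighborhoods,
$Z^i\to Z^{i-1}$ is given by an equation $x_iy_i=h_i$, where $h_i$ is a nonzero
function on the base; at a smooth point take $h_i=1$. Its relative dualizing
sheaf is generated by $dx_i/x_i$. So $K_Z$ is Cartier, and near a point of $Z_0$
the sheaf $\co_Z(K_Z+Z_0)$ is generated by
$\frac{dt}{t}\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. Now apply
(F1) and (F3).
\end{proof}

\section{Proof of boundedness}

Theorem \ref{thm-main} will follow by applying the next lemma to the universal
family over the Hilbert scheme.

\begin{lem}\label{lem-extend}
Assume MMP$(n+1)$. Let $X\to U$ be a flat projective family of Gorenstein models
over an irreducible variety. There are a nonsingular irreducible projective
variety $B$, a stable family $\tilde X\to B$, and a dominant morphism
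$B^\circ\to U$ from a dense open subset of $B$, such that $\tilde X|_{B^\circ}$
is the pullback of $X$.
\end{lem}

We are free to shrink $U$ and to make generically finite base changes. By
Theorem~\ref{thm-tower} we may thus assume that $U$ is open in a normal
projective variety $B$, and that $X$ is birational over $B$ to $Z/G$ for a nodal
tower $Z\to B$. Shrink $U$ so that
\begin{enumerate}
\item for each $i$ and each $u\in U$, the morphism $Z^i_u\to Z^{i-1}_u$ has a
smooth fiber;
\item the map $Z\dashrightarrow X$ restricts to a $G$-torsor
$Z^\circ\to X^\circ$ between open subsets, and $X^\circ\to U$ is surjective.
\end{enumerate}

An \emph{arc} at a point $b\in B(L)$ is a morphism $(C,0)\to(B_L,b)$ that sends
$C^*$ into $U_L$. For any arc, $Z_C\to C$ is a nodal tower by (1), and its special
fiber is $Z_b$. By (2), the function field of $Z_C$ is Galois over that of
$X_{C^*}$, with group $G$. A \emph{limit at $b$} is the special fiber of a stable
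family $Y\to C$ extending $X_{C^*}$, for some arc at $b$.

\begin{lem}\label{lem-count}
For each $b\in B(L)$ there are only countably many limits at $b$, up to
isomorphism.
\end{lem}

\begin{proof}
For each irreducible component $S$ of $Z_b$, let $G_S\subset G$ be its
stabilizer. Fix a nonsingular dense open subset $S'\subset S/G_S$ whose preimage
in $S$ is \'etale over $S'$ and lies in the smooth locus of $Z_b$. These finitely
many varieties $S'$ depend only on $b$.

Let $Y\to C$ define a limit at $b$, and let $(T,D)$ be a component of the
normalization of $Y_0$, with its conductor. We show that $(T,D)$ has the property
in Lemma \ref{lem-pairs} with respect to one of the $S'$. This leaves countably
many possibilities for the normalization of $Y_0$ with its conductor, and
Lemma \ref{lem-glue} then finishes the proof.

Choose $l$ such that $l(K_Y+Y_0)$ is Cartier and has generating sections
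$\sigma_0,\dots,\sigma_N$ that embed $Y$ in $\mathbb{P}^N\times C$. The pair
$(Y,Y_0)$ is log canonical by Lemma \ref{lem-curve}(i), and we may assume that
$Y\setminus Y_0$ is canonical. By (F1) and (F2), the pullbacks of the $\sigma_i$
to $Z_C$ have at most logarithmic poles along the components of $Z_b$, and no
other poles. So they are sections of $l(K_{Z_C}+Z_b)$.

Regard $T$ as a divisor of $L(Y)$, and number the sections so that
$a_T(\sigma_0)=0$. Let $E$ be a divisor of $L(Z_C)$ lying over $T$, and let
$z\in Z_b$ be the generic point of its center. Write $\sigma_i=f_i\theta^l$, where
$\theta$ generates $\co(K_{Z_C}+Z_b)$ at $z$ and $f_i\in\co_{Z_C,z}$. By (F2),
\[ 0=a_E(\sigma_0)=a_E(\theta)+\tfrac1l\ord_Ef_0 . \]
Lemma \ref{lem-tower} gives $a_E(\theta)\ge0$, so $f_0$ is a unit at $z$. Hence
the functions $\sigma_i/\sigma_0$ are regular at $z$. Their restrictions to $T$
generate $L(T)$, so the residue field of $z$ contains $L(T)$ and has
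transcendence degree $n$. Thus $z$ is the generic point of a component $S$ of
$Z_b$, and $E=S$. The decomposition group of this valuation is $G_S$, so
\[ L(T)=L(S)^{G_S}=L(S') \]
by \cite[I, \S 7]{ser}.

The residues $\rho_i$ of the $\sigma_i$ along $T$ generate $\co_T(l(K_T+D))$.
Since $t$ is a uniformizer along both $T$ and $S$, the pullback of $\rho_i$ to $S$
is the residue of $\sigma_i$ along $S$. That residue is regular wherever $Z_b$ is
smooth. So $\rho_i$ is regular on $S'$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-extend}]
Put $K=k(B)$. For a finite extension $K'$ of $K$, let $B'$ be the normalization
of $B$ in $K'$. An \emph{extension of $X$} over a nonempty open set $V\subset B'$
is a stable family over $V$ together with an identification of its generic fiber
with $X_{K'}$.

\emph{Step 1: the graph is quasi-finite.} Fix $b\in B(k)$. By
Lemma \ref{lem-curve}(iii) there is an arc at $b$ with a stable extension
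$Y\to C$. Let $\cy\to W$ be the family given by Theorem \ref{thm-local}(ii) for
$Y_0$. The scheme
\[ I=\Isom_{U\times W}(X,\cy) \]
is \'etale over $U$. Let $\Gamma\subset B\times W$ be the closure of its image.
After replacing $C$ by an \'etale neighborhood of $0$, the family $Y$ is pulled
back from $\cy$. The resulting morphism $C\to B\times W$ lifts to $I$ over $C^*$,
so $\Gamma$ has a point over $b$.

Take $L$ uncountable, and let $(b_1,w)$ be any point of $\Gamma(L)$. Since $I$ has
dense image in $\Gamma$, there is a pointed curve
$(C_1,0)\to(\Gamma_L,(b_1,w))$ whose restriction to $C_1^*$ lifts to $I_L$.
Pulling $\cy$ back to $C_1$ shows that $\cy_w$ is a limit at $b_1$. There are
countably many such limits by Lemma \ref{lem-count}, and each occurs for finitely
many $w$. So the fibers of $\Gamma(L)\to B(L)$ are countable. As $L$ is
uncountable and $\Gamma$ is of finite type, they are finite. Hence $\Gamma\to B$
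is quasi-finite.

\emph{Step 2: extensions exist locally.} Choose an irreducible component $I_1$ of
$I$ such that the closure $\Gamma_1\subset\Gamma$ of its image has a point over
$b$. Let $K'$ be a finite Galois extension of $K$ containing $k(I_1)$, and let
$\Gamma'$ be the normalization of $\Gamma_1$ in $K'$. The morphism
$\Gamma'\to B'$ is separated, quasi-finite and birational. By Zariski's main
theorem it is an open immersion. The point $\Spec K'\to I_1$ makes the pullback
of $\cy$ to $\Gamma'$ an extension of $X$.

Thus $X$ extends near one point of $B'$ over $b$. The Galois group permutes these
points transitively, and $X$ is defined over $K$, so $X$ extends near each of
them. As $B'\to B$ is closed, the same holds at all points over a neighborhood of
$b$. This remains true when $K'$ is enlarged. Finitely many such neighborhoods
cover $B$, so for a single $K'$ the family $X$ extends near every point of $B'$.

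\emph{Step 3: the extensions glue.} Let $X_1$ and $X_2$ be extensions over the
same $V\subset B'$. Over a dense open set $V^\circ$ both are the pullback of $X$.
This gives a section of $\Isom_V(X_1,X_2)$ over $V^\circ$; let $J$ be its closure.
By Theorem \ref{thm-local}(i) and Zariski's main theorem, $J\to V$ is an open
immersion. By Lemma \ref{lem-curve}(ii), every morphism $C\to V$ that sends $C^*$
into $V^\circ$ lifts to $J$. Hence $J\to V$ is surjective, and so it is an
isomorphism. Thus there is a unique isomorphism $X_1\cong X_2$ compatible with
the identifications of the generic fibers.

The local extensions therefore glue to a family over $B'$. It is projective,
because a sufficiently divisible reflexive power of its relative canonical sheaf
is invertible and relatively ample. Its pullback to a resolution of $B'$ is the
required stable family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
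By Matsusaka's theorem \cite[Theorem 2.4]{mat}, one fixed multiple of the
canonical divisor is very ample, without higher cohomology, on all Gorenstein
models with Hilbert function $H$. So these varieties are exactly the geometric
fibers of the universal family over a locally closed subscheme $P$ of a Hilbert
scheme.

Apply Lemma \ref{lem-extend} to each irreducible component of $P$, with its
reduced structure. The images of the sets $B^\circ$ contain a dense open subset of
$P$. Repeat this with the closed complement, which has smaller dimension, and take
the disjoint union of the finitely many families obtained. We get a stable family
$\tilde X\to B$ over a nonsingular projective scheme, and a dense open subset
$B^\circ\subset B$ over which the geometric fibers are exactly the Gorenstein
models with Hilbert function $H$.

For any $b\in B(L)$ there is a pointed curve $(C,0)\to(B_L,b)$ that sends $C^*$
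into $B^\circ_L$. The pullback of $\tilde X$ to $C$ is a smoothing of
$\tilde X_b$, and its Hilbert function is constant. Hence $\tilde X\to B$ belongs
to $\cm_H^{sm}(B)$.

Conversely, let $Y\to C$ be a smoothing of a stable $n$-fold $Y_0$ over $L$ with
Hilbert function $H$. It is a stable family by Lemma \ref{lem-curve}(i). So its
geometric generic fiber is a Gorenstein model with Hilbert function $H$, and is
isomorphic to the fiber of $\tilde X$ over an $\overline{L(C)}$-point of
$B^\circ$. After a finite base change, this point and this isomorphism are defined
over $L(C)$. Since $B$ is projective, the point extends to a morphism $C\to B$.
After shrinking $C$, the stable families $Y$ and $\tilde X\times_BC$ agree over
$C^*$. By Lemma \ref{lem-curve}(ii) they agree over $C$, so $Y_0$ is a geometric
fiber of $\tilde X\to B$.
\end{proof}

\subsection{The role of countability}
Boundedness is not a formal consequence of Theorem \ref{thm-local} and
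Lemma \ref{lem-curve}. Take an infinite fan in $\mathbb{R}^2$ whose support is the
complement of one open irrational ray. The associated toric scheme is irreducible,
separated and locally of finite type, and every punctured curve in its torus has a
unique limit. Yet it is not of finite type. Lemma \ref{lem-count} is what excludes
this behavior for the moduli of stable smoothable varieties.

\end{document}
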